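\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\QED}{\ \emph{Q.E.D.}\par\medskip}

\title{\Large\textbf{Twisted spin Sutherland models at arbitrary coupling\\
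from Koornwinder polynomials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feh\'er and Pusztai attached twisted spin Sutherland models to the symmetric
tensor representations of $SU(N)$ and computed their spectra. These models are
embedded here in a family with three continuous coupling constants, which is
solved for all positive values of the couplings. The spectrum, an orthogonal
basis of eigenfunctions, their norms and a system of commuting integrals are
obtained. The eigenfunctions of the spin model of $\lfloor N/2\rfloor$ particles
are limits, as $(q,t)\to(1,-1)$, of the scalar Koornwinder polynomials in $N$
variables. Interchanging $q$ and $t$ inverts the pair coupling and leads to a
spin $\frac12$ model, whose special cases are the twisted models of the exterior
powers.
\end{abstract}

\section{Introduction}

Hamiltonian reduction of the free particle on $SU(N)$ solves the Sutherland
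model \cite{Sut} at integer coupling \cite{EFK}, whereas the Jack polynomials
solve it at every positive coupling. Reduction by twisted conjugations was
studied by Feh\'er and Pusztai \cite{FP}. It yields many-body models with spin
whose potentials contain both $1/\sin^2$ and $1/\cos^2$ terms. Theorem 5.3 of
\cite{FP} gives their spectra when the spins come from a symmetric power of the
defining representation of $SU(N)$. The same paper asks for the eigenfunctions,
and for the relation to the spin models of Finkel \emph{et al} \cite{Fin}.

The representation theory behind this theorem has since been extended to all
simply connected groups. Xiao and Zhu \cite{XZ} proved that the vector valued
functions equivariant under twisted conjugation form a free module over the
invariants, and that the same holds for the associated graded module. The
eigenfunctions are twisted traces of intertwiners, as in \cite{ES}. Related
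spherical functions give matrix orthogonal polynomials in several variables
\cite{KPR,PP}. In these works the couplings are fixed by the group. Continuous
deformations are known for some families in one variable, see for example
\cite{KRR}.

Our purpose is to remove this restriction for the models of \cite[Chapter 5]{FP},
for any number of particles, and to answer the two questions above. The deformed
Hamiltonian is (\ref{H}). It depends on three positive numbers $g,a,b$, and its
spins carry lowest weight representations of $su(1,1)$. The models of \cite{FP}
are recovered at $(g,a,b)=(1,\frac32,\frac12)$ and $(1,\frac32,\frac32)$.

The idea that a scalar $q$-polynomial acquires spin at a root of unity is due to
Uglov \cite{Ug}. He sent both parameters of the Macdonald polynomials to the
same root of unity and obtained the model with spin exchange interaction.
Limits $q\to-1$ in one variable are studied, for example, in \cite{VZ}. In the
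limit used here $q\to1$ and $t\to-1$. Half of the variables then turn into
positions and the other half into non-compact spins.

Chapter 2 collects the known results on Koornwinder polynomials that we use.
In Chapter 3 we define the models and write them in polynomial variables.
Chapter 4 shows that the limiting polynomials exist and are eigenfunctions, and
gives a finite formula for them. The main result is Theorem 5.1, which solves
the model for all $g,a,b>0$. Its Corollary 5.2 recovers the spectra of
\cite[Theorem 5.3]{FP} and supplies the eigenfunctions and their norms.
Chapter 6 establishes the duality with a model of the type found in \cite{Fin},
and Chapter 7 contains concluding remarks. Two calculations and a lemma on
boundary conditions are placed in the appendices.

\section{Some facts about Koornwinder polynomials}

Everything in this chapter is quoted from the literature. The formulae are
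identities between rational functions of the parameters.

\subsection{Definitions}

Fix $N\ge2$. Let $\cR=\bC[e_1,\dots,e_N]$ be the ring of symmetric polynomials
in $X_1,\dots,X_N$, where
\be
E(u):=\prod_{i=1}^N(u-X_i)=\sum_{r=0}^N(-1)^re_ru^{N-r}.
\label{E}\ee
We write $\langle\eta\rangle:=\frac12(\eta+\eta^{-1})$ and
$X_i=\langle\eta_i\rangle$. Partitions have at most $N$ parts unless stated
otherwise. The conjugate of $\la$ is $\la'$, $n(\la):=\sum(i-1)\la_i$, and
$m_\la\in\cR$ is the monomial symmetric polynomial. We write $\mu\le\la$ if
$\mu_1+\dots+\mu_i\le\la_1+\dots+\la_i$ for all $i$.

Take parameters $q,t,t_1,\dots,t_4$ and $\tau$ with $q\tau^2=t_1t_2t_3t_4$. Put
\[
\sv(\eta):=\frac{1-t\eta}{t^{1/2}(1-\eta)},\quad
\sw(\eta):=\frac{\prod_{k=1}^4(1-t_k\eta)}{\tau(1-\eta^2)(1-q\eta^2)},\quad
A_J(\eta):=\sw(\eta)\prod_{k\notin J}\sv(\eta\eta_k)\sv(\eta/\eta_k).
\]
Let $T_i$ be the shift $\eta_i\mapsto q\eta_i$. Van Diejen's commuting operators
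$D_1,\dots,D_N$ \cite[\S3]{vD} are combinations of products of the $T_i^{\pm1}$,
whose coefficients are polynomials in values of $\sv$ and $\sw$. With signs
$\ve,\ve'=\pm1$, the first two are
\begin{align}
D_1&=\sum_{i,\ve}A_{\{i\}}(\eta_i^\ve)(T_i^\ve-1),\nonumber\\
D_2&=\sum_{i<j,\ve,\ve'}A_{\{i,j\}}(\eta_i^\ve)A_{\{i,j\}}(\eta_j^{\ve'})\,
\sv(\eta_i^\ve\eta_j^{\ve'})\sv(q\eta_i^\ve\eta_j^{\ve'})\,
(T_i^\ve T_j^{\ve'}-1)\label{D2}\\
&\quad-\sum_{i\ne j,\ve,\ve'}A_{\{i\}}(\eta_i^\ve)A_{\{i,j\}}(\eta_j^{\ve'})
(T_i^\ve-1).\nonumber
\end{align}
The $D_r$ preserve $\cR$ and are triangular in the basis $m_\la$. The
Koornwinder polynomials \cite{K1}, normalized as
$P_\la=m_\la+\sum_{\mu<\la}c_{\la\mu}m_\mu$, are their joint eigenvectors.
With $Z_i(\la):=\langle\tau t^{N-i}q^{\la_i}\rangle$, the eigenvalue of $D_r$ is
\be
D_r(\la)=2^r\sum_{k=0}^r(-1)^{r-k}e_k(Z(\la))\,h_{r-k}(Z_r(0),\dots,Z_N(0)),
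\label{eig}\ee
where $h_k$ is the complete symmetric polynomial.

\subsection{Explicit formulae}

Taking products over the boxes $(i,j)$ of $\la$, define
\begin{gather*}
C^0_\la(c):=\prod(1-cq^{j-1}t^{1-i}),\qquad
C^-_\la(c):=\prod(1-cq^{\la_i-j}t^{\la'_j-i}),\\
C^+_\la(c):=\prod(1-cq^{\la_i+j-1}t^{2-\la'_j-i}).
\end{gather*}
A reverse tableau $T$ of shape $\mu$ has entries $T_{ij}\in\{1,\dots,N\}$ that
decrease weakly along rows and strictly down columns. If $\mu^{(k)}$ is the
diagram of the entries larger than $k$, its weight is
\be
\psi_T:=\prod_{k=1}^N\prod_{\square}
\frac{\mathsf b_{\mu^{(k)}}(\square)}{\mathsf b_{\mu^{(k-1)}}(\square)},\qquad
\mathsf b_\mu(i,j):=\frac{1-q^{\mu_i-j}t^{\mu'_j-i+1}}{1-q^{\mu_i-j+1}t^{\mu'_j-i}}.
\label{psi}\ee
Here $\square$ runs over the boxes of $\mu^{(k)}$ whose row in $T$ contains $k$
and whose column does not. Okounkov's interpolation polynomials are
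\be
P^*_\mu(X;c)=\sum_T\psi_T\prod_{(i,j)\in\mu}
\bigl(X_{T_{ij}}-\langle cq^{j-1}t^{N+1-T_{ij}-i}\rangle\bigr).
\label{interp}\ee
They are symmetric and unitriangular in the basis $m_\la$. His binomial formula
\cite{Ok}, in the form given in \cite{Ra,K2}, states that
\be
P_\la=\sum_{\mu\subseteq\la}\frac{k_\la}{k_\mu}\,
\frac{P^*_\mu(Z(\la);\tau)}{P^*_\mu(Z(\mu);\tau)}\,P^*_\mu(X;t_1),
\label{binom}\ee
where
\begin{align}
k_\la&=\frac{t^{n(\la)}}{(2t^{N-1}t_1)^{|\la|}}\,
\frac{C^0_\la(t^N)\prod_{k=2}^4C^0_\la(t^{N-1}t_1t_k)}
{C^-_\la(t)\,C^+_\la(t^{2N-2}\tau^2)},\label{kla}\\
P^*_\mu(Z(\mu);\tau)&=\frac{t^{n(\mu)}q^{-\sum\mu_i^2}}{(2t^{N-1}\tau)^{|\mu|}}\,
C^-_\mu(q)\,C^+_\mu(t^{2N-2}\tau^2).\label{diag}
\end{align}
By the orthogonality relations and the norm formula \cite{K1,vD,Sa,Ra}, the
coefficient of $P_0=1$ in the expansion of $P_\la P_\mu$ is
$\delta_{\la\mu}N_\la$, where
\be
N_\la=\frac{C^-_\la(q)\,C^+_\la(t^{2N-3}q\tau^2)}{C^-_\la(t)\,C^+_\la(t^{2N-2}\tau^2)}\;
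\frac{C^0_\la(t^N)\,C^0_\la(t^{N-2}q\tau^2)\prod_{k<l}C^0_\la(t^{N-1}t_kt_l)}
{4^{|\la|}\prod_i(t^{2N-2i-1}q\tau^2;q)_{2\la_i}(t^{2N-2i}q\tau^2;q)_{2\la_i}}.
\label{Nla}\ee
Finally, let $Q_\mu(u_1,\dots,u_M)$ be the Koornwinder polynomials in $M$
variables with $q$ and $t$ interchanged and the same $t_k$. Mimachi's identity
\cite{Mi} is
\be
\prod_{j=1}^ME(u_j)=\sum_{\la\subseteq(M^N)}(-1)^{|\la|}P_\la(X)\,Q_{\hat\la}(u),
\qquad \hat\la_j:=N-\la'_{M+1-j}.
\label{Mim}\ee

\section{Construction of the models with continuous couplings}

\subsection{The Hamiltonian}

Write $N=2n+\delta$ with $\delta\in\{0,1\}$. Choose $g,a,b>0$ and set
\be
s:=\frac g2,\qquad B:=b+\delta g,\qquad
\rho_i:=\frac{a+b-1}2+s\Bigl(N-i-\frac12\Bigr)\quad(1\le i\le N).
\ee
For a partition $\la$ define
\be
\kappa(\la):=\sum_i(-1)^{i-1}\la_i,\qquad
\xi_i(\la):=(-1)^{i-1}(\la_i+\rho_i),\qquad
\cE(\la):=2\sum_{i=1}^N(\la_i+\rho_i)^2.
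\label{cE}\ee
Thus $\kappa(\la)$ is the number of columns of odd length.

The particles move in the alcove $\Omega_n=\{\frac\pi2>x_1>\dots>x_n>0\}$.
Each carries a spin, and for odd $N$ one more spin is fixed at $x_0:=\frac\pi2$.
The spins are labelled by $I:=\{1-\delta,\dots,n\}$ and have weights $g_0:=b$
and $g_j:=g$ for $j\ge1$. The spin space is the polynomial ring
$\cV=\bC[\zeta_j:j\in I]$, in which the monomials $\prod\zeta_j^{n_j}$ are
orthogonal with squared norms $\prod n_j!\,(g_j)_{n_j}$. Here $(c)_m$ is the
rising factorial. We put
\be
\hat n_j:=\zeta_j\pa_{\zeta_j},\qquad S_j^+:=\zeta_j,\qquad
S_j^-:=\zeta_j\pa_{\zeta_j}^2+g_j\pa_{\zeta_j}=(S_j^+)^\dagger,
\ee
and for $i\ne j$ in $I$
\begin{gather}
\cA_{ij}:=2\hat n_i\hat n_j+g_j\hat n_i+g_i\hat n_j,\qquad
\cB_{ij}:=S_i^+S_j^-+S_i^-S_j^+,\\
W^\pm_{ij}:=\frac1{\sin^2\frac{x_i\pm x_j}2}+\frac1{\cos^2\frac{x_i\mp x_j}2}
=\frac{4(1\pm\sin x_i\sin x_j)}{(\sin x_i\pm\sin x_j)^2}.\label{W}
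\end{gather}
The Hamiltonian is
\begin{align}
H:={}&\sum_{j=1}^n\left[-\pa_{x_j}^2+\frac{(\hat n_j+a-1)^2-\frac14}{\sin^2x_j}
+\frac{(B-1)^2-\frac14}{\cos^2x_j}+(\hat n_j+s)^2\right]
+2\delta(\hat n_0+\rho_N)^2\nonumber\\
&+\frac{g(g-1)}2\sum_{1\le i<j\le n}(W^-_{ij}+W^+_{ij})
+\frac12\sum_{\substack{i,j\in I\\ i<j}}
\bigl[W^-_{ij}(\cA_{ij}-\cB_{ij})+W^+_{ij}(\cA_{ij}+\cB_{ij})\bigr].
\label{H}\end{align}
It commutes with $K:=\sum_{j\in I}\hat n_j$. We consider it on
$L^2(\Omega_n,\cV_\kappa)$, where $\cV_\kappa$ is the finite dimensional space
of homogeneous polynomials of degree $\kappa$.

For $\kappa=0$, $H$ is the scalar $BC_n$ Sutherland operator plus the constant
$ns^2+2\delta\rho_N^2$. That operator has the eigenfunction \cite{OP}
\be
\Psi_0:=\prod_{j=1}^n(\sin x_j)^{a-\frac12}(\cos x_j)^{B-\frac12}
\prod_{1\le i<j\le n}(\sin^2x_i-\sin^2x_j)^g
\label{Psi0}\ee
with eigenvalue $\sum_j(a+B-1+2g(n-j))^2=\sum_j(\rho_{2j-1}+\rho_{2j})^2$.
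Since $\rho_{2j-1}-\rho_{2j}=s$, we get $H\Psi_0=\cE(0)\Psi_0$. We define
\be
\tilde H:=\Psi_0^{-1}(H-\cE(0))\Psi_0 .
\ee

\subsection{Polynomial variables}

We may regard $\tilde H$ as a scalar differential operator of second order in
the $N$ variables $(x,\zeta)$. For $j\in I$ put
\be
w_j:=\cos^2x_j,\qquad y_j:=\sin^2x_j,\qquad z_j:=\zeta_j\sin x_j .
\ee
We turn the coefficients $e_r$ of (\ref{E}) into functions of $(x,\zeta)$ by
setting
\be
E(u)=u^\delta\prod_{j=1}^n(u^2-w_j)\,\bigl(1-\omega(u)\bigr),\qquad
\omega(u):=\sum_{j\in I}\frac{uz_j}{u^2-w_j}.
\label{subst}\ee
Then $(-1)^re_{2r}$ is the $r$-th elementary symmetric polynomial in
$w_1,\dots,w_n$. The $e_r$ with odd $r$ are linear forms in $\zeta$, starting
with $e_1=\sum z_j$. At each $x\in\Omega_n$ they are a basis of the linear
forms, because they determine the residues of $\omega$. Hence $e_1,\dots,e_N$
are local coordinates, and $K=\sum_{r\ \mathrm{odd}}e_r\pa_{e_r}$. The elements
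of
\be
\cR_\kappa:=\{f\in\cR\mid Kf=\kappa f\}
\ee
become $\cV_\kappa$-valued functions on $\Omega_n$.

A second order operator $A$ with $A1=0$ is determined by its values on the
coordinates and by its symbol $\Gamma_A(f,h):=\frac12(A(fh)-fAh-hAf)$.
Let $\iota_u$ be the reflection $u\mapsto-u$ and introduce
\begin{gather}
\cG_u:=g(1-u^2)\pa_u^2+\Bigl[(2b-g)\frac{1-u^2}u-2au\Bigr]\pa_u
-\frac{2b-g}{2u^2}(1-\iota_u),\label{G}\\
d_k:=k\bigl(g(k-2)+2a+2b\bigr).
\end{gather}
For $0\le k\le N$ one has $d_k=\sum_{i>N-k}(2+4\rho_i)$. The following result
is proved in Appendix A.

\head{Proposition 3.1.}
\emph{The operator $\tilde H$ satisfies}
\begin{gather}
\tilde HE(u)=(\cG_u+d_N)E(u),\label{first}\\
\Gamma_{\tilde H-2K^2}(\omega(u),\omega(v))=2(u^2+v^2-2)\,
\frac{\bigl(u\omega(u)-v\omega(v)\bigr)\bigl(v\omega(u)-u\omega(v)\bigr)}{(u^2-v^2)^2}.
\label{second}\end{gather}

The differentials $d\omega(u)$ span the cotangent space wherever all $z_j$ are
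non-zero. These two equations therefore characterize $\tilde H$ among the second
order operators that annihilate the constants.

\section{How to take the limit $t\to-1$?}

From now on the Koornwinder parameters are
\be
\begin{gathered}
q=e^\epsilon,\qquad t=-q^s,\qquad \tau=(-1)^{N-1}\ri\,q^{\rho_N},\\
t_1=-t_2=(-1)^{N-1}\ri\,q^{b/2},\qquad t_3=-t_4=q^{(a-s)/2},
\end{gathered}
\label{curve}\ee
and all limits refer to $\epsilon\to0$. Note that
\be
Z_i(\la)=\ri\epsilon\,\xi_i(\la)+O(\epsilon^3).
\label{Zlim}\ee

\subsection{Existence of the limit and the eigenvalue equation}

\head{Lemma 4.1.}
\emph{If $\mu<\la$ and $\kappa(\mu)=\kappa(\la)$, then $\cE(\mu)<\cE(\la)$.
Moreover, every $\la$ is determined by the multiset
$\{\xi_1(\la),\dots,\xi_N(\la)\}$.}

\head{Proof.}
We may replace $\rho_i$ by
$\rho'_i:=\rho_i+(-1)^{N-i}\frac g4=\frac12(a+b-1)+g\lfloor\frac{N-i}2\rfloor$.
Indeed, this shifts all $\xi_i$ by the same constant and changes $\cE$ by a
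function of $\kappa$. The $\rho'_i$ decrease weakly and exceed $-\frac12$.

Put $c_i:=\la_i+\mu_i+2\rho'_i$ and $\Sigma_i:=\sum_{j\le i}(\la_j-\mu_j)\ge0$.
Let $l$ be the last index with $\la_l\ne\mu_l$. Then $c_l>0$ and
\[
\tfrac12(\cE(\la)-\cE(\mu))=\sum_{i<l}\Sigma_i(c_i-c_{i+1})+\Sigma_lc_l
\]
is a sum of non-negative terms. Take the last $i\le l$ at which $\Sigma_i$ is
maximal. Either $i=l$ or $\la_i\ge\mu_i\ge\mu_{i+1}>\la_{i+1}$, and in both
cases the $i$-th term is positive.

For the second claim, let $\la$ and $\mu$ first differ at $i$, with
$\la_i>\mu_i$. Then $\la_i+\rho'_i>|\mu_j+\rho'_j|$ for all $j\ge i$, so the
two multisets differ.\QED

We show in Appendix B that the limits
\be
\lim\frac{D_1}{2\ri\epsilon}=K,\qquad L:=\lim\frac{D_2}{\epsilon^2}
\label{KL}\ee
exist on $\cR$, and that $L$ is a second order differential operator for which
$\Gamma_L(\omega(u),\omega(v))$ equals the right-hand side of (\ref{second}).

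\head{Proposition 4.2.}
\emph{The limits $\cP_\la:=\lim P_\la$ exist, form a basis of $\cR$, and satisfy}
\be
K\cP_\la=\kappa(\la)\cP_\la,\qquad \tilde H\cP_\la=(\cE(\la)-\cE(0))\cP_\la .
\ee

\head{Proof.}
By (\ref{eig}) and (\ref{Zlim}), $\lim\epsilon^{-2}D_2(\la)$ equals
$-4e_2(\xi(\la))$ plus an affine function of $\kappa(\la)$. Also
$\cE=2e_1(\xi)^2-4e_2(\xi)$, and $e_1(\xi(\la))-\kappa(\la)$ is constant.
Hence for a suitable constant $c$ the triangular operator $\cL:=L+2K^2+cK$ has
diagonal entries $\cE(\la)-\cE(0)$.

For $\mu<\la$ let $r(\mu)=1$ if $\kappa(\mu)\ne\kappa(\la)$, and $r(\mu)=2$
otherwise. For generic parameters,
\[
P_\la=\prod_{\mu<\la}\frac{D_{r(\mu)}-D_{r(\mu)}(\mu)}{D_{r(\mu)}(\la)-D_{r(\mu)}(\mu)}\;m_\la .
\]
By Lemma 4.1, on the curve (\ref{curve}) each denominator has exact order
$\epsilon^{r(\mu)}$. So $P_\la$ is regular there for small $\epsilon\ne0$, and it
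converges by (\ref{KL}). The limits are unitriangular in the $m_\la$ and are
eigenvectors of $K$ and $\cL$.

It remains to prove $\cL=\tilde H$. The symbols agree, so we only need
(\ref{first}) for $\cL$. Since the $P_\la$ converge to a unitriangular basis,
(\ref{Mim}) shows that the limits $\cQ_\mu:=\lim Q_\mu$ exist for every $M$.
For $M=1$ the $Q_k$ are the monic Askey--Wilson polynomials in base $t$. Their
recurrence is $uQ_k=Q_{k+1}+C_kQ_{k-1}$ with
\[
C_k=\frac{(1-t^k)(1-q^bt^{k-1})(1+q^{a-s}t^{k-1})(1+q^{a+b-s}t^{k-2})}
{4(1+q^{a+b-s}t^{2k-3})(1+q^{a+b-s}t^{2k-1})}.
\]
Define
\be
[k]:=sk\quad(k\ \hbox{even}),\qquad [k]:=s(k-1)+b\quad(k\ \hbox{odd}).
\ee
Then, with the common factor cancelled when $k=1$,
\[
\lim C_k=\frac{[k]\,([k]+a-g)}{(a+b+g(k-2))(a+b+g(k-1))}.
\]
This is the recurrence of the generalized Gegenbauer polynomials with weight
$|u|^{2b/g-1}(1-u^2)^{a/g-1}$ on $[-1,1]$ \cite{DX}. Thus $\cQ_{2j}$ and
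$\cQ_{2j+1}/u$ are Jacobi polynomials in $u^2$. By (\ref{GJ}), their differential
equations read $\cG_u\cQ_k=-d_k\cQ_k$. Since $\cE(1^r)-\cE(0)=d_N-d_{N-r}$,
(\ref{Mim}) gives
\[
\cL E(u)=\sum_r(-1)^r(d_N-d_{N-r})\,\cP_{(1^r)}\cQ_{N-r}(u)=(\cG_u+d_N)E(u).
\]
\QED

\subsection{A finite formula for the limiting polynomials}

Call a box $(i,j)$ of $\la$ even or odd according to the parity of its leg length
$l=\la'_j-i$. Attach to it the numbers
\be
\begin{array}{lll}
h^-:=\la_i-j+1+sl,& h^+:=\la_i+j-s+\rho_i+\rho_{\la'_j}&\hbox{(even box)},\\[3pt]
h^-:=\la_i-j+s(l+1),& h^+:=\la_i+j-1+\rho_i+\rho_{\la'_j}&\hbox{(odd box)}.
\end{array}
\ee
All $h^-$ are positive, and $h^+\ge a+b$ for odd boxes. Define
\begin{align}
v_\la&:=\frac{\prod_{i=1}^N([N+1-i])_{\la_i}}{\prod_{\rm odd}h^-h^+},\\
\cN_\la&:=v_\la\prod_{\rm even}h^-h^+\;
\prod_{i=1}^N\frac{([N+1-i]+a-g)_{\la_i}}{(a+b+g(N-i-1))_{2\la_i}}.
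\label{cN}\end{align}
In (\ref{cN}) the factor $i=N$ cancels identically against the $h^+$ of row $N$,
and this cancellation is understood to be made. All other factors are positive.

Let $\psi^0_T$ be obtained from (\ref{psi}) by replacing $\mathsf b$ with $h^-$
on odd boxes and with $1/h^-$ on even boxes. Summing over the reverse tableaux
of shape $\mu$, put
\begin{align}
Y_\mu&:=\sum_T\psi^0_T\prod_{(i,j)\in\mu}X_{T_{ij}},\\
F_\mu(\la)&:=\sum_T\psi^0_T\prod_{(i,j)\in\mu}
\Bigl(\xi_{T_{ij}}(\la)-(-1)^{T_{ij}+i}(\rho_{T_{ij}+i-1}+j-1)\Bigr).
\end{align}

\head{Proposition 4.3.}
\emph{We have $F_\mu(\mu)\ne0$ and}
\be
\cP_\la=\sum_{\mu\subseteq\la,\ \kappa(\mu)=\kappa(\la)}
\frac{v_\la}{v_\mu}\,\frac{F_\mu(\la)}{F_\mu(\mu)}\,Y_\mu,
\qquad\quad
\lim\,(2/\epsilon)^{2\kappa(\la)}N_\la=\cN_\la .
\label{explicit}\ee

\head{Proof.}
In each ratio of (\ref{psi}) the two leg lengths are equal, so
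$\psi_T\to\psi_T^0$. Then (\ref{interp}) gives $P^*_\mu(X;t_1)\to Y_\mu$ and
$(\ri\epsilon)^{-|\mu|}P^*_\mu(Z(\la);\tau)\to F_\mu(\la)$.
To leading order, a box $(i,j)$ contributes to the products of Chapter 2 as follows:
\[
\begin{array}{c|cccc}
&C^-(q)&C^+(t^{2N-3}q\tau^2)&C^-(t)&C^+(t^{2N-2}\tau^2)\\ \hline
\hbox{even}&-\epsilon h^-&-\epsilon h^+&2&2\\
\hbox{odd}&2&2&-\epsilon h^-&-\epsilon h^+
\end{array}
\]
With $c:=[N+1-i]+j-1$, it contributes $-2\epsilon c$ to
$C^0(t^N)C^0(t^{N-1}t_1t_2)$ and $-2\epsilon(c+a-g)$ to
$C^0(t^{N-2}q\tau^2)C^0(t^{N-1}t_3t_4)$. For $k=1,2$ it contributes $2$ to
$C^0(t^{N-1}t_kt_3)C^0(t^{N-1}t_kt_4)$. The even boxes outnumber the odd ones by
$\kappa(\la)$. Inserting this into (\ref{kla})--(\ref{Nla}) gives the stated
limit of $N_\la$, as well as
\[
k_\la\sim(\ri\epsilon/2)^{\kappa(\la)}v_\la,\qquad
F_\mu(\mu)=(-1)^{n(\mu)}\prod_{\rm even}h^-\prod_{\rm odd}h^+\ne0 .
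\]
So the terms of (\ref{binom}) with $\kappa(\mu)=\kappa(\la)$ have the limits
shown in (\ref{explicit}).

Every coefficient in (\ref{binom}) converges, because $P_\la$ and $P^*_\mu$
converge to unitriangular bases. Now $Y_\mu$ is the part of $\cP_\mu$ of top
degree in $X$, and $K$ preserves this degree. Hence $KY_\mu=\kappa(\mu)Y_\mu$,
and the coefficients with $\kappa(\mu)\ne\kappa(\la)$ must tend to zero.\QED

In particular, the $\cP_\la$ have real coefficients. We also have
$\cP_{(\kappa)}=e_1^\kappa$, since $e_1^\kappa$ spans the elements of $\cR_\kappa$
of degree at most $\kappa$.

\section{Solution of the models}

\subsection{Spectrum, eigenfunctions and norms}

\head{Theorem 5.1.}
\emph{Let $N\ge2$ and $\kappa\ge0$ be integers, and let $g,a,b>0$.}
\begin{itemize}
\item[(i)] \emph{The operator $H$ (\ref{H}) is essentially self-adjoint on the
dense subspace $\Psi_0\cR_\kappa$ of $L^2(\Omega_n,\cV_\kappa)$. If $g\ge\frac12$
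and $a,B\ge1$, its closure is the Friedrichs extension of $H$ from
$C_c^\infty(\Omega_n,\cV_\kappa)$.}
\item[(ii)] \emph{Its spectrum, counted with multiplicity, consists of the numbers
\[
\cE(\la)=2\sum_{i=1}^N\Bigl(\la_i+\frac{a+b-1}2+\frac g2\bigl(N-i-\tfrac12\bigr)\Bigr)^2,
\]
where $\la_1\ge\dots\ge\la_N\ge0$ are integers with
$\la_1-\la_2+\la_3-\dots=\kappa$.}
\item[(iii)] \emph{The eigenfunctions $\Psi_\la:=\Psi_0\cP_\la$, given by
(\ref{subst}) and (\ref{explicit}), form an orthogonal basis, and
$\|\Psi_\la\|^2=\cN_\la\int_{\Omega_n}\Psi_0^2\,dx$.}
\item[(iv)] \emph{There are commuting symmetric matrix differential operators
$L_1,\dots,L_N$ on $\Psi_0\cR_\kappa$, with $L_r$ of order at most $r$, such that
$L_r\Psi_\la=e_r(\xi(\la))\Psi_\la$. Their joint spectrum is simple, and
$H=2L_1^2-4L_2$.}
\end{itemize}

\head{Proof.}
\emph{Density and symmetry.} Let $F$ be orthogonal to $\Psi_0\cR_\kappa$, and
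let $f$ be a monomial of degree $\kappa$ in $e_1,e_3,\dots$. The pointwise scalar
product of $\Psi_0f$ and $F$ is integrable, and its integral against every
symmetric polynomial in $w$ is zero. By the Stone--Weierstrass theorem it
vanishes almost everywhere. These monomials span $\cV_\kappa$ at each point, so
$F=0$.

By Proposition 4.2, $\tilde H$ preserves $\cR_\kappa$, and by (\ref{Ht}) it depends
polynomially on $g,a,b$. For fixed real $f,h\in\cR_\kappa$, the difference
$(\Psi_0\tilde Hf,\Psi_0h)-(\Psi_0f,\Psi_0\tilde Hh)$ therefore extends
holomorphically to the region where $g,a,b$ have positive real parts. For large
real couplings it vanishes by Green's formula, so it vanishes identically.
Thus $H$ is symmetric on a dense domain spanned by the eigenvectors $\Psi_\la$
with $\kappa(\la)=\kappa$. This proves essential self-adjointness and (ii).

Integration by parts shows that $C_c^\infty$ lies in the domain of the adjoint,
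which is the closure. So $H$ is bounded below on $C_c^\infty$. For $g\ge\frac12$
and $a,B\ge1$, Lemma C.1 applies to every $\Psi_\la$, and (i) follows.

\smallskip
\emph{A cyclic vector.} Since $\cE$ has degeneracies, orthogonality needs a further
argument. We work over the reals, and claim that $\cR_\kappa$ is generated from
$e_1^\kappa$ by $\tilde H$ and the multiplications by elements of $\cR_0$.
For a symmetric polynomial $\phi(\theta_1,\dots,\theta_\kappa)$ put
\[
f_\phi:=\sum_{i_1,\dots,i_\kappa\in I}z_{i_1}\cdots z_{i_\kappa}\,
\phi(w_{i_1},\dots,w_{i_\kappa}).
\]
Then $f_1=e_1^\kappa$. Expanding (\ref{subst}) at $u=\infty$ shows that the
$f_\phi$ generate $\cR_\kappa$ over $\cR_0$. For $F=\frac1{4k}\sum_jw_j^k$ with
$k\ge1$, formula (\ref{Ht}) gives
\[
[\tilde H,F]-(\tilde HF)=\sum_{j=1}^nw_j^k(\hat n_j-2y_j\pa_{w_j}).
\]
On $f_\phi$ this operator acts by
$\phi\mapsto(\sum_l\theta_l^k)\phi-2\sum_l\theta_l^k(1-\theta_l)\pa_{\theta_l}\phi$.
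The second term is a derivation that maps power sums to linear combinations of
power sums. By induction on the number of factors, every product of power sums
is generated from $\phi=1$. This proves the claim.

\smallskip
\emph{Orthogonality.} Consider two bilinear forms on $\cR_\kappa$,
\[
(f,h)_1:=\frac{(\Psi_0f,\Psi_0h)}{\int\Psi_0^2\,dx},\qquad
(\cP_\la,\cP_\mu)_2:=\delta_{\la\mu}\cN_\la .
\]
The operator $\tilde H$ is symmetric for both. Multiplication by $F\in\cR_0$ is
symmetric for the first form. If $FP_\mu=\sum_\la c_\mu^\la P_\la$, then
$c_\mu^\la N_\la=c_\la^\mu N_\mu$. The limit of this relation, taken with
(\ref{explicit}), shows that $F$ is also symmetric for the second form.

Write $f=Ae_1^\kappa$, where $A$ is a combination of words in these operators,
and let $A^*$ be obtained by reversing the words. For either form,
$(f,h)=(e_1^\kappa,A^*h)$. Every $\la\ne(\kappa)$ with $\kappa(\la)=\kappa$
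satisfies $\la>(\kappa)$, so by Lemma 4.1 $\cP_\la$ is orthogonal to $e_1^\kappa$
for both forms. Hence $(f,h)$ equals $(e_1^\kappa,e_1^\kappa)$ times the
coefficient of $\cP_{(\kappa)}$ in $A^*h$. The two forms are therefore
proportional.

\smallskip
\emph{Normalization.} The pointwise norms in $\cV$ satisfy
\[
\sum_{\kappa\ge0}\frac{\|e_1^\kappa\|_\cV^2}{\kappa!^2}\,\theta^\kappa
=(1-\theta)^{-\delta b}\prod_{j=1}^n(1-\theta y_j)^{-g}.
\]
The last product generates the one-row Jack polynomials with parameter $1/g$.
Up to a constant, $\Psi_0^2dx$ is the Selberg measure
$\prod y_j^{a-1}(1-y_j)^{B-1}\prod_{i<j}|y_i-y_j|^{2g}dy$.
By Kadell's integral \cite{Ka}, the average of the one-row Jack polynomial of
degree $\kappa$ is its value at $(1,\dots,1)$ times
$(a+(n-1)g)_\kappa/(c)_\kappa$, where $c=a+B+2(n-1)g=a+b+g(N-2)$.
So the average of the generating function is
\[
(1-\theta)^{-\delta b}\,{}_2F_1\bigl(ng,a+(n-1)g;c;\theta\bigr)
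={}_2F_1\bigl([N],[N]+a-g;c;\theta\bigr).
\]
For $\delta=1$ this is Euler's transformation. We obtain
\[
(e_1^\kappa,e_1^\kappa)_1=\kappa!\,\frac{([N])_\kappa([N]+a-g)_\kappa}{(c)_\kappa}
=\cN_{(\kappa)} .
\]
The two forms are thus equal, which is (iii).

\smallskip
\emph{The integrals.} By (\ref{eig}), (\ref{Zlim}) and Proposition 4.2, the
operator $(2\ri\epsilon)^{-r}D_r$ converges on $\cR$. Its limit is a multiple of
the $r$-th Taylor coefficient of $D_r$ in $\epsilon$, which is a differential
operator of order at most $r$. Triangular combinations of these limits and the
identity have the eigenvalues $e_r(\xi(\la))$. They preserve $\cR$, so their
coefficients in the coordinates $e_1,\dots,e_N$ are polynomials. In the
coordinates $(x,\zeta)$ the coefficients are then smooth in $x$ and polynomial in
$\zeta$. As these operators commute with $K$, they restrict to matrix
differential operators on $\cV_\kappa$-valued functions. Conjugation by $\Psi_0$
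gives the $L_r$. They are symmetric by (iii), and their joint spectrum is simple
by Lemma 4.1.\QED

The inequalities $g,a,b>0$ are exactly the conditions under which the scalar
product of $\cV$ is positive definite and $\Psi_0$ is square integrable.

\subsection{The models obtained by Hamiltonian reduction}

Let $\Delta_{\rm red}$ be the reduced Laplacian \cite[(3.30)]{FP} for $SU(N)$,
$N\ge3$, its non-trivial diagram automorphism and the $k$-th symmetric power of
$\bC^N$. Here $k$ is even if $N$ is even. This operator is written out in
\cite[(5.19), (5.20)]{FP}.\footnote{The coefficient $\frac1{2n}$ in (5.20) there
should read $\frac1{2n+1}$, as follows from (3.30) and (C.4) of that paper.} Put
\be
g=1,\qquad a=\tfrac32,\qquad b=p+\tfrac12,\qquad \kappa=\lfloor k/2\rfloor .
\label{group}\ee
For odd $N$ take $p=k-2\kappa$. For even $N$ let $p$ take both values $0$ and $1$.

\head{Corollary 5.2.}
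\emph{With the parameters (\ref{group}),
\be
-2\Delta_{\rm red}=H-\frac{N(N^2-1)}6-\frac{(2k+N)^2}{8N},
\label{red}\ee
and the functions $\Psi_\la$ with $\kappa(\la)=\kappa$ form an orthogonal
eigenbasis of the self-adjoint closure of $\Delta_{\rm red}$.}

\head{Proof.}
We use the oscillators $a_j,c$ and the coordinates $q_j$ of \cite{FP}. Set
$S_j^+=(-1)^ja_j^\dagger a_{N+1-j}^\dagger$ for $j\ge1$. Then $\cA_{ij}$ and
$\cB_{ij}$ are the operators \cite[(5.17)]{FP}. For odd $N$ set also
$S_0^+=\frac12(-1)^{n+1}(c^\dagger)^2$, acting on the states with
$c^\dagger c=2\hat n_0+p$. The operators \cite[(5.18)]{FP} then satisfy
$\mathcal C_j\pm\mathcal D_j=2(\cA_{0j}\mp\cB_{0j})+p$.

Take $x_j=q_j$ for even $N$. For odd $N$ take $x_j=\frac\pi2-q_j$ and reverse the
order of the labels. The singular terms of $-2\Delta_{\rm red}$ and $H$ now agree
one by one. The remaining potential of $-2\Delta_{\rm red}$ is
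\[
\sum_{j=1}^n\hat n_j^2+\frac\delta2(c^\dagger c)^2-\frac{k^2}{2N}-\frac{N(N^2-1)}6,
\]
and that of $H$ is
$\sum_{j=1}^n\hat n_j^2+\frac\delta2(c^\dagger c)^2+\frac k2+\frac N8$.
This gives (\ref{red}).

For odd $N$ the configuration space of \cite{FP} is $\Omega_n$. For even $N$ it is
$\Omega_n$ doubled by the reflection $x_1\mapsto\pi-x_1$. The $\Psi_\la$ are
trigonometric polynomials with parity $(-1)^p$ under this reflection. In both
cases they form an orthogonal basis and vanish on the boundary. Lemma C.1 applies
to them, and also to the domain of essential self-adjointness in
\cite[Proposition 3.1]{FP}. So the closure of $-\Delta_{\rm red}$ is the
Friedrichs extension, and its domain contains the $\Psi_\la$.\QED

To compare the labels, put $\tilde\la_i:=\la_i+\frac p2$ and let $\Lambda$ be the
$su(N)$ weight $(\tilde\la_2,\tilde\la_4,\dots,-\tilde\la_3,-\tilde\la_1)$.
Then (\ref{red}) gives
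$\Delta_{\rm red}\Psi_\la=-\langle\Lambda+2\varrho,\Lambda\rangle\Psi_\la$, where
$\varrho$ is the Weyl vector. These $\Lambda$ are the admissible weights of
\cite[Theorem 5.3]{FP}.

\section{The dual models and the exterior powers}

Consider $M$ particles in $\Omega_M$ with spin space $(\bC^2)^{\otimes M}$ and
basis $|\ve_1,\dots,\ve_M\rangle$, $\ve_j=\pm1$. Let $\sS_j$ reverse $\ve_j$, let
$\sS_{ij}$ exchange $\ve_i$ and $\ve_j$, and put
$\tilde\sS_{ij}:=\sS_i\sS_j\sS_{ij}$. Define
\be
H^\vee:=\sum_j\Bigl[-\pa_{x_j}^2+\frac{\alpha(\alpha-\sS_j)}{\sin^2x_j}
+\frac{\beta(\beta-1)}{\cos^2x_j}\Bigr]
+\frac\gamma2\sum_{i<j}\bigl[W^-_{ij}(\gamma-\sS_{ij})+W^+_{ij}(\gamma-\tilde\sS_{ij})\bigr].
\ee
Up to a rescaling of $x$, this is Case 3b of \cite{Fin} for spin $\frac12$, with
the signs of the spin operators reversed. We choose
\be
\gamma=\frac1g,\qquad \alpha=\frac bg-\frac12,\qquad \beta=\frac ag-\frac12,
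\ee
which covers all $\gamma>0$ and $\alpha,\beta>-\frac12$. To a symmetric polynomial
$f(u_1,\dots,u_M)$ assign the wave function
\[
\Phi[f]:=\prod_j\sin^\alpha x_j\cos^\beta x_j\prod_{i<j}(\sin^2x_i-\sin^2x_j)^\gamma
\sum_\ve f(\ve_1\sin x_1,\dots,\ve_M\sin x_M)\,|\ve\rangle .
\]

\head{Theorem 6.1.}
\emph{The identity
$\prod_jE(u_j)=\sum_{\la\subseteq(M^N)}(-1)^{|\la|}\cP_\la\cQ_{\hat\la}(u)$ pairs
the eigenfunctions of $H$ with those of $H^\vee$. More precisely, as $\mu$ runs over
the partitions with at most $M$ parts, the $\Phi[\cQ_\mu]$ span a domain of
essential self-adjointness of $H^\vee$. They are eigenfunctions of $H^\vee$ and of
$\sum_j\sS_j$ with the respective eigenvalues}
\[
\sum_{j=1}^M\bigl(\mu_j+\alpha+\beta+2\gamma(M-j)\bigr)^2,\qquad
\sum_{j=1}^M(-1)^{\mu_j}.
\]

\head{Proof.}
The identity is the limit of (\ref{Mim}). The $\cQ_\mu$ do not depend on $N$ and
form a basis of the symmetric polynomials. We show in Appendix B that
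$\Gamma_{\tilde H}(E(u),E(v))=(\cG_{u,v}+2N)E(u)E(v)$, where
\be
\cG_{u,v}:=\frac{1+uv}{(u+v)^2}(\iota_u\iota_v-1)
+\frac{2u(1-u^2)\pa_u-2v(1-v^2)\pa_v}{u^2-v^2}.
\label{Guv}\ee
Put $\cG:=\sum_j\cG_{u_j}+2\sum_{i<j}\cG_{u_i,u_j}$. Since
$Md_N+2NM(M-1)=\cE(M^N)-\cE(0)$, equation (\ref{first}) gives
\[
\tilde H\prod_jE(u_j)=\bigl(\cG+\cE(M^N)-\cE(0)\bigr)\prod_jE(u_j).
\]
Comparing the coefficients of $\cP_\la$, we find for $\mu=\hat\la$ that
\[
-\cG\cQ_\mu=\bigl(\cE(M^N)-\cE(\la)\bigr)\cQ_\mu
=\sum_j\bigl(d_{\mu_j}+4(M-j)\mu_j\bigr)\cQ_\mu .
\]
Similarly, $K$ acts on $\prod_jE(u_j)$ as $\frac12\sum_j(1-(-1)^N\iota_{u_j})$.
This gives the eigenvalue of $\sum\sS_j$, because $\Phi$ turns $\iota_{u_j}$ into
$\sS_j$.

By (\ref{W}), $\Phi$ turns the first term of $\cG_{u_i,u_j}$ into
$\frac14[W^-_{ij}(\sS_{ij}-1)+W^+_{ij}(\tilde\sS_{ij}-1)]$. The terms of
$-\gamma\cG$ that contain derivatives form the scalar $BC_M$ operator, conjugated
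by the prefactor of $\Phi$ and shifted by its eigenvalue. Hence
\[
H^\vee\Phi[f]=\Phi\Bigl[\Bigl(\sum_j(\alpha+\beta+2\gamma(M-j))^2-\gamma\cG\Bigr)f\Bigr],
\]
and the eigenvalues follow. Finally, $\Phi$ identifies the Hilbert space with the
symmetric $L^2$ functions for a finite measure on $[-1,1]^M$, in which the
symmetric polynomials are dense. The symmetry of $H^\vee$ follows by analytic
continuation in $\alpha,\beta,\gamma$, as in Theorem 5.1.\QED

\head{Remark 6.2.}
The exterior powers are listed in \cite[(5.1)]{FP} as the other case governed by a
Pieri rule. Realize the $k$-th exterior power for $SU(2M+\alpha)$,
$\alpha\in\{0,1\}$, by fermionic oscillators. In the reduced spin space the modes
$j$ and $2M+\alpha+1-j$ have a common occupation number $n_j\in\{0,1\}$, and we
put $\sS_j=(-1)^{n_j+k}$. Insert the root and weight vectors of
\cite[Appendix C]{FP} into \cite[(3.30)]{FP}. Up to sign, the two-body numerators
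become $1-\sS_{ij}$ and $1-\tilde\sS_{ij}$, and the one-body numerators become
$0$ and $\frac12(1-\sS_j)$. Up to a constant, $-2\Delta_{\rm red}$ is then $H^\vee$
with $\beta=\gamma=1$, restricted to an eigenspace of $\sum\sS_j$. Here $x_j=q_j$
for $\alpha=1$. For $\alpha=0$ one has $x_j=\frac\pi2-q_{M+1-j}$, the alcove is
doubled across $x_M=0$, and the eigenfunctions are $\Phi[\cQ_\mu]$ together with
$\ve_1\cdots\ve_M\Phi[\cQ_\mu]$.

\section{Conclusion}

The twisted spin Sutherland models of the symmetric powers belong to a family
with three continuous couplings. Theorem 5.1 gives its spectrum, eigenfunctions,
norms and integrals for all positive values of the couplings. The models of the
exterior powers arise from the same Koornwinder polynomials with $q$ and $t$
interchanged, and this links the models of \cite{FP} to those of \cite{Fin}.

We have not treated other spin representations, and we do not know whether any of
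them admits a continuous deformation. It would also be interesting to identify
the spin models obtained when $q\to1$ and $t$ tends to a root of unity of higher
order.

\appendix

\section{On the derivation of Proposition 3.1}

Conjugation by $\Psi_0$ turns the scalar part of $H-\cE(0)$ into
$-\sum_j(\pa_{x_j}^2+2(\pa_{x_j}\log\Psi_0)\pa_{x_j})$. In the variables $(w,z)$,
$\pa_{x_j}$ becomes $-\sin2x_j\,\pa_{w_j}+\cot x_j\,\hat n_j$, with
$\hat n_j=z_j\pa_{z_j}$. Using (\ref{W}) and
$\tilde S_j:=z_j\pa_{z_j}^2+g_j\pa_{z_j}$, we obtain
\begin{align}
\tilde H={}&\sum_{j=1}^n\Bigl\{-4w_jy_j\pa_{w_j}^2
+4\Bigl[(a+\hat n_j)w_j-By_j-{\sum_k}'\frac{2gw_jy_j}{w_j-w_k}\Bigr]\pa_{w_j}\Bigr\}
\nonumber\\
&+\sum_{j=1}^n\hat n_j\Bigl[2\hat n_j-2+2a+2B+g+{\sum_k}'\frac{4gw_j}{w_j-w_k}\Bigr]
+2\delta\,\hat n_0(\hat n_0+2\rho_N)\label{Ht}\\
&+4\sum_{\substack{i,j\in I\\ i<j}}
\frac{(w_iy_j+w_jy_i)\cA_{ij}-(w_i+w_j)(y_jz_i\tilde S_j+y_iz_j\tilde S_i)}{(w_i-w_j)^2}.
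\nonumber\end{align}
The primed sums run over $1\le k\le n$, $k\ne j$. Recall that $w_0=0$ and $y_0=1$.

\head{The symbol.}
Let $f=\sum_{j\in I}z_j\phi(w_j)$, and write $\phi[w_i,w_j]$ for the divided
difference, which is $\phi'(w_i)$ when $i=j$. We have
$2(w_iy_j+w_jy_i)=(w_i+w_j)(y_i+y_j)+(w_i-w_j)^2$, so the second order terms of
(\ref{Ht}) give
\[
\Gamma_{\tilde H}(f,f)=2(Kf)^2+2\sum_{i,j\in I}z_iz_j(w_i+w_j)\,
\phi[w_i,w_j]\;\bigl((w-1)\phi\bigr)[w_i,w_j].
\]
The function $\omega(u)$ corresponds to $\phi_u=u/(u^2-w)$, for which
$(w-1)\phi_u=(u^2-1)\phi_u-u$. Polarization yields
\[
\Gamma_{\tilde H-2K^2}(\omega(u),\omega(v))=2(u^2+v^2-2)\,uv\,\Theta_0\Theta_1,\qquad
\Theta_k:=\sum_{j\in I}\frac{z_jw_j^k}{(u^2-w_j)(v^2-w_j)}.
\]
By partial fractions, $(v^2-u^2)\Theta_0=\omega(u)/u-\omega(v)/v$ and
$(v^2-u^2)\Theta_1=u\omega(u)-v\omega(v)$. This proves (\ref{second}).

\head{The action on $E(u)$.}
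Put $U:=u^2$ and $J_c:=4gU(1-U)\pa_U^2+4(c(1-U)-aU)\pa_U$. For a function $f(U)$,
\be
\cG_uf=J_bf,\qquad \cG_u(uf)=u(J_{b+g}-d_1)f,\qquad
\cG_u(Uf)=U\Bigl(J_{b+2g}+\frac{4b}U-d_2\Bigr)f .
\label{GJ}\ee
For $f=\prod_{j=1}^l(U-w_j)$, with sums over $j,k\le l$, we have
\be
4\sum_j\Bigl[aw_j-cy_j-\sum_{k\ne j}\frac{2gw_jy_j}{w_j-w_k}\Bigr]\pa_{w_j}f
=\bigl(J_c+4l(a+c+g(l-1))\bigr)f .
\label{basic}\ee
To see this, pair the terms $(j,k)$ and $(k,j)$ and use
$\frac{w(1-w)}{U-w}=\frac{U(1-U)}{U-w}+w+U-1$.

Now write
\[
E(u)=u^\delta\prod_{j=1}^n(U-w_j)-u^{1-\delta}\sum_{i\in I}z_if_i,\qquad
f_i:=\prod_{j\in I\setminus\{i\}}(U-w_j).
\]
The first term satisfies (\ref{first}) by (\ref{basic}) with $l=n$, $c=B$, since
$4n(a+B+g(n-1))=d_N-d_\delta$. It remains to find the coefficient of $z_i$ in
$\tilde H\sum_kz_kf_k$. The pair $\{i,j\}$ in the last line of (\ref{Ht})
contributes
\be
\frac{4g_j}{w_i-w_j}\Bigl[\frac{(w_i+w_j)y_j}{U-w_j}-w_j\Bigr]f_i .
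\label{pair}\ee

Let $i\ge1$. For $j=0$, (\ref{pair}) equals $4bf_i/U$. For $j\ge1$, the primed sums
in (\ref{Ht}) contain two more terms with denominator $w_i-w_j$. Together they are
$\frac{4g}{w_i-w_j}\bigl[w_i-\frac{2w_jy_j}{U-w_j}\bigr]f_i$, and adding
(\ref{pair}) gives $4g(1-y_j\pa_{w_j})f_i$. So (\ref{basic}) applies with $l=n-1$
and $c=B+g$, and the coefficient of $z_i$ is
\[
U^\delta\Bigl(J_{B+g}+\frac{4\delta b}U+(4n-2)(a+B)+g(2n-1)^2\Bigr)U^{-\delta}f_i .
\]
The constant in the bracket is $d_N-d_{1+\delta}$.

For $i=0$, (\ref{pair}) equals $4g(1+y_j\pa_{w_j})f_0$. So (\ref{basic}) applies
with $l=n$ and $c=b$, and the coefficient of $z_0$ is
\[
\bigl(J_b+4n(a+b+gn)+2+4\rho_N\bigr)f_0=(J_b+d_N)f_0 .
\]
In view of (\ref{GJ}), this completes the proof of (\ref{first}).

\section{On the limits of the operators $D_1$ and $D_2$}

Put $\sigma_i:=\frac12(\eta_i-\eta_i^{-1})$, so that $\sigma_i^2=X_i^2-1$ and
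$T_i=\exp(\epsilon\sigma_i\pa_{X_i})$. By (\ref{subst}),
\be
R(u):=\prod_i\frac{u+X_i}{u-X_i}=\frac{1+\omega(u)}{1-\omega(u)}
=1+\sum_i\frac{r_i}{u-X_i},\qquad
r_i:=2X_i\prod_{k\ne i}\frac{X_i+X_k}{X_i-X_k}.
\label{R}\ee
We expand in $\epsilon$ at a generic point. This is enough, since for $f\in\cR$ the
polynomial $D_rf$ stays in a fixed finite dimensional space. At $\epsilon=0$,
\begin{gather*}
\sw(\eta_i^\ve)=\ve(-1)^{N-1}\frac{\ri X_i}{\sigma_i},\qquad
\sv(\eta_i^\ve\eta_k)\sv(\eta_i^\ve/\eta_k)=-\frac{X_i+X_k}{X_i-X_k},\\
\sv(\eta_i^\ve\eta_j^{\ve'})^2=-\frac{(\ve\sigma_i-\ve'\sigma_j)^2}{(X_i-X_j)^2}.
\end{gather*}
Hence $A_{\{i\}}(\eta_i^\ve)\to\ve\,\ri r_i/(2\sigma_i)$ and
$D_1/(2\ri\epsilon)\to\frac12\sum r_i\pa_{X_i}$. This derivation sends $E(u)$ to
$\frac12(1-R(u))E(u)=KE(u)$, so it is $K$.

The second sum in (\ref{D2}) has the factor
$\sum_{\ve'}A_{\{i,j\}}(\eta_j^{\ve'})=O(\epsilon)$. It is therefore
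$O(\epsilon^2)$ and contributes only first order terms to $L$. The coefficients of
the first sum tend to
\[
-\frac{r_ir_j}{4(X_i+X_j)^2}\,\frac{(\ve\sigma_i-\ve'\sigma_j)^2}{\ve\ve'\sigma_i\sigma_j}.
\]
They are unchanged when both signs are reversed, so the terms of order $\epsilon$
cancel. Thus $L$ exists and has order two. Writing $p_i=\pa_{X_i}f$, multiplying by
$\frac12(\ve\sigma_ip_i+\ve'\sigma_jp_j)^2$ and summing, we get
\be
\Gamma_L(f,f)=\sum_{i<j}\frac{r_ir_j}{(X_i+X_j)^2}(p_i-p_j)(\sigma_i^2p_i-\sigma_j^2p_j).
\label{symb}\ee

\head{The symbol on $\omega$.}
By (\ref{R}), $\pa_{X_i}\omega(u)=(1-\omega(u)^2)\phi_u(X_i^2)$, with $\phi_u$ as in
Appendix A. Polarization of (\ref{symb}) gives
\begin{gather*}
\Gamma_L(\omega(u),\omega(v))=\tfrac12(u^2+v^2-2)(1-\omega(u)^2)(1-\omega(v)^2)\,
uv\,(\Xi_0\Xi_2-\Xi_1^2),\\
\Xi_k:=\sum_i\frac{r_iX_i^k}{(u^2-X_i^2)(v^2-X_i^2)}.
\end{gather*}
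The even and odd parts of $R$ are $R_+=\frac{1+\omega^2}{1-\omega^2}$ and
$R_-=\frac{2\omega}{1-\omega^2}$. For $k=0,1,2$, the quantity $(v^2-u^2)\Xi_k$ equals
\[
R_-(u)/u-R_-(v)/v,\qquad R_+(u)-R_+(v),\qquad uR_-(u)-vR_-(v),
\]
respectively. Since $R_+^2-R_-^2=1$,
\begin{align*}
(u^2-v^2)^2\,uv\,(\Xi_0\Xi_2-\Xi_1^2)
&=2uv\bigl(R_+(u)R_+(v)-1\bigr)-(u^2+v^2)R_-(u)R_-(v)\\
&=\frac{4\bigl(u\omega(u)-v\omega(v)\bigr)\bigl(v\omega(u)-u\omega(v)\bigr)}
{(1-\omega(u)^2)(1-\omega(v)^2)} .
\end{align*}
So $\Gamma_L(\omega(u),\omega(v))$ is the right-hand side of (\ref{second}), as
claimed in Chapter 4.

\head{The symbol on $E$.}
From $R(u)R(-u)=1$ we get $R(-X_i)=0$ and
$\sum_jr_j(X_i+X_j)^{-2}=-R'(-X_i)=1/r_i$. With (\ref{symb}) this gives
\[
\Gamma_{L+2K^2}(f,f)=\sum_{i,j}r_ir_j\frac{1+X_iX_j}{(X_i+X_j)^2}\,p_ip_j
+\sum_i\sigma_i^2p_i^2,
\]
which is the symbol of $\tilde H$. Partial fractions in $X_j$ show that
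\[
\sum_j\frac{r_j(1+XX_j)}{(X+X_j)^2(v-X_j)}
=\frac{1+vX}{(v+X)^2}\bigl(R(v)-R(-X)\bigr)-\frac{1-X^2}{v+X}R'(-X).
\]
Apply this first with $X=X_i$, and then with $(X,v)$ replaced by $(v,u)$. The
result is
\begin{align*}
\frac{\Gamma_{\tilde H}(E(u),E(v))}{E(u)E(v)}
={}&\frac{1+uv}{(u+v)^2}\bigl(R(u)R(v)-1\bigr)\\
&+\sum_i\Bigl(\frac{1-X_i^2}{u-X_i}-\frac{1-v^2}{u+v}\Bigr)
\Bigl(\frac1{v+X_i}-\frac1{v-X_i}\Bigr).
\end{align*}
The $i$-th summand equals
$2+\frac2{u^2-v^2}\bigl[\frac{u(1-u^2)}{u-X_i}-\frac{v(1-v^2)}{v-X_i}\bigr]$.
This proves the formula used with (\ref{Guv}).

\section{On the boundary conditions}

We recall a standard cut-off argument.

\head{Lemma C.1.}
\emph{Let $A$ be a Schr\"odinger operator with a smooth Hermitian matrix potential on
a bounded open convex polytope, and suppose that $A$ is bounded below on
$C_c^\infty$. Let $d$ be the distance to the boundary. If $F$ is smooth,
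$|F|\le Cd^{1/2}$ and $AF\in L^2$, then $F$ lies in the domain of the Friedrichs
extension.}

\head{Proof.}
For a real Lipschitz function $\chi$ of compact support, the quadratic form of $A$
takes the value $\operatorname{Re}(\chi^2F,AF)+\|\,|\nabla\chi|F\|^2$ on $\chi F$.
The functions $\chi_k:=\min(1,\max(0,2+k^{-1}\log d))$ tend to $1$ pointwise, and
$\|\,|\nabla\chi_k|F\|^2=O(1/k)$. Taking $\chi=\chi_k-\chi_l$ shows that $\chi_kF$ is
a Cauchy sequence in the form norm. So $F$ belongs to the closure of $C_c^\infty$ in
this norm. Since $AF\in L^2$, the claim follows.\QED

\begin{thebibliography}{99}

\bibitem{Sut} B. Sutherland,
{\it Exact results for a quantum many body problem in one dimension},
Phys. Rev. \textbf{A4} (1971) 2019--2021

\bibitem{EFK} P.I. Etingof, I.B. Frenkel and A.A. Kirillov Jr.,
{\it Spherical functions on affine Lie groups},
Duke Math. J. \textbf{80} (1995) 59--90

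\bibitem{FP} L. Feh\'er and B.G. Pusztai,
{\it Twisted spin Sutherland models from quantum Hamiltonian reduction},
{\tt arXiv:0711.4015}

\bibitem{Fin} F. Finkel, D. G\'omez-Ullate, A. Gonz\'alez-L\'opez,
M.A. Rodr\'{\i}guez and R. Zhdanov,
{\it New spin Calogero--Sutherland models related to $B_N$-type Dunkl operators},
Nucl. Phys. \textbf{B613} (2001) 472--496, {\tt arXiv:hep-th/0103190}

\bibitem{XZ} L. Xiao and X. Zhu,
{\it On vector-valued twisted conjugation invariant functions on a group},
{\tt arXiv:1802.05299}

\bibitem{ES} P. Etingof and O. Schiffmann,
{\it Twisted traces of intertwiners for Kac--Moody algebras and classical dynamical
$r$-matrices corresponding to generalized Belavin--Drinfeld triples},
Math. Res. Lett. \textbf{6} (1999) 593--612

\bibitem{KPR} E. Koelink, M. van Pruijssen and P. Rom\'an,
{\it Matrix elements of irreducible representations of $SU(n+1)\times SU(n+1)$ and
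multivariable matrix-valued orthogonal polynomials},
J. Funct. Anal. \textbf{278} (2020) 108411

\bibitem{PP} G. Pezzini and M. van Pruijssen,
{\it On the extended weight monoid and its applications to orthogonal polynomials},
{\tt arXiv:2005.09490}

\bibitem{KRR} E. Koelink, A.M. de los R\'{\i}os and P. Rom\'an,
{\it Matrix-valued Gegenbauer-type polynomials},
Constr. Approx. \textbf{46} (2017) 459--487

\bibitem{Ug} D. Uglov,
{\it Yangian Gelfand--Zetlin bases, $gl_N$-Jack polynomials and computation of
dynamical correlation functions in the spin Calogero--Sutherland model},
Commun. Math. Phys. \textbf{191} (1998) 663--696

\bibitem{VZ} L. Vinet and A. Zhedanov,
{\it A limit $q=-1$ for the big $q$-Jacobi polynomials}, {\tt arXiv:1011.1429}

\bibitem{vD} J.F. van Diejen,
{\it Self-dual Koornwinder--Macdonald polynomials},
Invent. Math. \textbf{126} (1996) 319--339, {\tt arXiv:q-alg/9507033}

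\bibitem{K1} T.H. Koornwinder,
{\it Askey--Wilson polynomials for root systems of type $BC$},
Contemp. Math. \textbf{138} (1992) 189--204

\bibitem{Ok} A. Okounkov,
{\it $BC$-type interpolation Macdonald polynomials and binomial formula for
Koornwinder polynomials}, Transform. Groups \textbf{3} (1998) 181--207

\bibitem{Ra} E.M. Rains, {\it $BC_n$-symmetric polynomials},
Transform. Groups \textbf{10} (2005) 63--132

\bibitem{K2} T.H. Koornwinder,
{\it Okounkov's $BC$-type interpolation Macdonald polynomials and their $q=1$ limit},
{\tt arXiv:1408.5993}

\bibitem{Sa} S. Sahi, {\it Nonsymmetric Koornwinder polynomials and duality},
Ann. of Math. \textbf{150} (1999) 267--282

\bibitem{Mi} K. Mimachi,
{\it A duality of Macdonald--Koornwinder polynomials and its application to integral
representations}, Duke Math. J. \textbf{107} (2001) 265--281

\bibitem{OP} M.A. Olshanetsky and A.M. Perelomov,
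{\it Quantum integrable systems related to Lie algebras},
Phys. Rept. \textbf{94} (1983) 313--404

\bibitem{DX} C.F. Dunkl and Y. Xu,
Orthogonal Polynomials of Several Variables, Cambridge University Press, 2001

\bibitem{Ka} K.W.J. Kadell, {\it The Selberg--Jack symmetric functions},
Adv. Math. \textbf{130} (1997) 33--102

\end{thebibliography}
\end{document}
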